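\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\odd}{\mathrm{\ odd}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[An explicit formula for real characters]{An explicit formula for the mean value of real characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(X,Y)$ be the sum of the Jacobi symbols $\leg mn$ over odd $m\leq X$ and $n\leq Y$, and let $N=\max(X,Y)$. Conrey, Farmer and Soundararajan found its main term, and \v Cech reduced their error term to $O(N^{5/4+\epsilon})$. We prove unconditionally that the error becomes $O(N^{1/2+\epsilon})$ once the exact contribution of the squares and a sum over zeros of $\zeta(s)$ are included. The exponent $1/2$ is optimal. We also show that the contribution of the zeros has average size $N^{(1+\Theta)/2+o(1)}$, where $\Theta$ is the supremum of their real parts. Thus the Riemann Hypothesis is equivalent to this size being $N^{3/4+o(1)}$, and it implies the pointwise bound $O(N^{5/6+\epsilon})$.
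\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the lower order terms of
\[
S(X,Y)=\sum_{\substack{m\leq X\\ m\odd}}\sum_{\substack{n\leq Y\\ n\odd}}\leg mn.
\]
We write $N=\max(X,Y)$ throughout.

When one of $X,Y$ is much smaller than the other, the P\'olya--Vinogradov inequality shows that the squares dominate the sum. Conrey, Farmer and Soundararajan \cite{CFS} described what happens in between. They proved that
\begin{equation}\label{CFS}
S(X,Y)=\frac2{\pi^2}X^{3/2}C\Big(\frac YX\Big)+O\big((XY^{7/16}+YX^{7/16})\log XY\big),
\end{equation}
where
\[
C(\alpha)=\alpha+\alpha^{3/2}\frac2\pi\sum_{k=1}^\infty\frac1{k^2}\int_0^{1/\alpha}\sqrt y\sin\Big(\frac{\pi k^2}{2y}\Big)dy,
\]
and that for bounded $\alpha$,
\begin{equation}\label{Csmall}
C(\alpha)=\sqrt\alpha+\frac\pi{18}\alpha^{3/2}+O(\alpha^{5/2}).
\end{equation}
Related sums are treated in \cite{Gao}, \cite{GZ} and \cite{Wil}.

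\v Cech \cite{Cech} lowered the error in \eqref{CFS} to $O(XY^{1/4+\epsilon}+YX^{1/4+\epsilon})$. He used the double Dirichlet series
\[
Z(s,w)=\zeta_2(2s+2w-1)\sum_{m,n\odd}\frac{\leg mn}{m^wn^s},\qquad \zeta_2(s)=(1-2^{-s})\zeta(s),
\]
studied by Blomer \cite{Blo}, and obtained the main term from its three polar lines. His contours stay to the right of the zeros of $\zeta_2(2s+2w-1)$. Our aim is to cross these zeros, keeping the sharp cutoffs, and to find out how much they contribute.

For this the squares have to be counted exactly. Put
\[
\Delta(t)=\sum_{\substack{k\leq t\\ k\odd}}\frac{\varphi(k)}k-\frac{4t}{\pi^2},
\]
and define $R(X,Y)$ for $X,Y>0$ by
\begin{equation}\label{defR}
S(X,Y)=\frac2{\pi^2}X^{3/2}C\Big(\frac YX\Big)+\frac X2\Delta(\sqrt Y)+\frac Y2\Delta(\sqrt X)+R(X,Y).
\end{equation}
The two middle terms are elementary, and $\Delta(t)\ll\log(2+t)$. Our results describe $R(X,Y)$.

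For $0<\re(z)<3/2$, let
\begin{equation}\label{defF}
F(z;X,Y)=\frac{(XY)^{z/2}}{2\pi}\int_{-\infty}^\infty Z\Big(\frac z2+it,\frac z2-it\Big)\frac{(Y/X)^{it}}{z^2/4+t^2}\,dt.
\end{equation}
The integral converges absolutely, so $F$ is $X^z$ times a continuous function of $Y/X$. We denote the distinct nontrivial zeros of $\zeta(s)$ by $\rho=\beta+i\gamma$, and put $\Theta=\sup\beta$. All four theorems below are unconditional.

\begin{theorem}\label{ThmExplicit}
There is a set $\mathcal T\subset[2,\infty)$, meeting $[T,2T]$ for every $T\geq2$, such that for all $X,Y>0$ and all $T\in\mathcal T$ with $T\leq N$,
\begin{equation}\label{explicit}
R(X,Y)=\sum_{|\gamma|<T}\ \res_{z=\frac{1+\rho}2}\frac{F(z;X,Y)}{\zeta_2(2z-1)}+O_\epsilon\Big(\frac{N^{3/2+\epsilon}}T\Big).
\end{equation}
If $T\leq N^{1/3}$, the error term is $O_\epsilon(N^{1+\epsilon}T^{-1/2})$.

In particular, the error is $O_\epsilon(N^{1/2+\epsilon})$ for $N/2\leq T\leq N$. This exponent is optimal: for large $N$, no continuous function approximates $R$ on $(0,N]^2$ to within less than a constant times $N^{1/2}$.
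\end{theorem}

A simple zero contributes $F(\frac{1+\rho}2;X,Y)/(2\zeta_2'(\rho))$. So each zero has its own transition function, of degree $(1+\rho)/2$ in place of $3/2$, and the zeros up to height $N^\delta$ already give an error smaller than $N$ by a power. The next theorem determines the size of the total.

\begin{theorem}\label{ThmSize}
Let $1\leq p\leq4$. As $N\to\infty$,
\[
\Big(\frac1{N^2}\int_0^N\!\!\int_0^N|R(x,y)|^p\,dx\,dy\Big)^{1/p}=N^{\frac{1+\Theta}2+o(1)},
\]
and the left-hand side is $\gg N^{3/4}$. In particular, it is $O_\epsilon(N^{3/4+\epsilon})$ for all $\epsilon>0$ if and only if the Riemann Hypothesis (RH) is true.
\end{theorem}

The upper bound holds on every single ray, and it improves when the variables have different sizes.

\begin{theorem}\label{ThmRays}
For all $1\leq Y\leq X$,
\[
\Big(\int_1^2|R(\tau X,\tau Y)|^2d\tau\Big)^{1/2}\ll_\epsilon X^\epsilon\min\big(X^{\frac{1-\Theta}2}Y^\Theta,\ Y\big).
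\]
If $Y$ and $X/Y^2$ are large enough, then $\frac1X\int_X^{3X}|R(x,Y)|^2dx\gg Y^2$.
\end{theorem}

Under RH the bound is $X^{1/4+\epsilon}Y^{1/2}$ for $Y\leq X\ll Y^2$, and it is attained on average at both ends of this range. Without any averaging we have the following.

\begin{theorem}\label{ThmPointwise}
For all $X,Y>0$ with $N\geq2$,
\[
R(X,Y)\ll_\epsilon\min\Big(N^{\frac{3-\Theta}{4-2\Theta}+\epsilon},\ N\Big).
\]
Under RH this is $O_\epsilon(N^{5/6+\epsilon})$.
\end{theorem}

Hence the error in \eqref{CFS} is $O(X\log Y+Y\log X)$ for $X,Y\geq2$. By Theorems \ref{ThmSize} and \ref{ThmPointwise}, a bound $R(X,Y)\ll N^{1-\delta}$ holds for some $\delta>0$ if and only if $\Theta<1$. One expects the pointwise bound $O(N^{3/4+\epsilon})$. We do not prove this, even under RH, where we only place the true pointwise exponent in $[3/4,5/6]$.

The main new step is Proposition \ref{PropMean}, which gives square root cancellation in mean square, along every ray, for the coefficient sums of $Z(s,w)$. It rests on a summation formula which we deduce from Blomer's functional equation, in the spirit of the one used for class numbers by Chamizo and Iwaniec \cite{CI}. The residues of $Z(s,w)$ are taken from \cite{Cech}. The splitting of the M\"obius sum in Section \ref{SecZeros} goes back to Montgomery and Vaughan \cite{MV2}, and the kernel used for the lower bound in Section \ref{SecSize} is a device of Pintz \cite{Pin}.

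\section{Preliminaries and notation}

The small number $\epsilon>0$ may change from line to line, and implied constants may depend on it. We put $e(x)=e^{2\pi ix}$ and
\[
\hat f(s)=\int_0^\infty f(x)x^{s-1}dx,\qquad \tilde f(\xi)=\int_{-\infty}^\infty f(x)e(x\xi)\,dx.
\]
A \emph{test function} is a smooth function with compact support in $(0,\infty)$.

Let $G_\pm(s)=(2\pi)^{s-1}\Gamma(1-s)e^{\pm i\pi(1-s)/2}$. These functions are holomorphic for $\re(s)<1$, and $O((1+|s|)^{1/2-\re(s)})$ on vertical lines there. For real $\xi\neq0$ and $\re(s)=1/2$,
\begin{equation}\label{Gint}
\int_0^\infty e(\xi x)x^{-s}dx=G_{\sgn\,\xi}(s)|\xi|^{s-1},
\end{equation}
and the partial integrals are $O_\xi(|s|)$. Consequently, for a test function $u$,
\begin{equation}\label{FourierMellin}
\tilde u(\xi)=\frac1{2\pi i}\int_{(1/2)}\hat u(w)G_{\sgn\,\xi}(w)|\xi|^{w-1}dw.
\end{equation}

We need the mean value theorem of \cite{MV1}. If $\delta_\theta$ is the distance from the frequency $\theta$ to the other frequencies, then for any interval $I$,
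\begin{equation}\label{MVT}
\int_I\Big|\sum_\theta c_\theta e(\theta x)\Big|^2dx=\sum_\theta|c_\theta|^2\big(|I|+O(\delta_\theta^{-1})\big).
\end{equation}

Next we collect the facts about $\zeta(s)$ that will be used. By Weyl's bound and convexity, for each $0<\sigma<1$ there is $\delta>0$ with
\begin{equation}\label{Weyl}
\zeta(\sigma+it)\ll(1+|t|)^{(1-\sigma)/2-\delta}.
\end{equation}
By the classical zero-free region and the functional equation, there is $c_0>0$ such that for $N\geq2$,
\begin{equation}\label{ZeroFree}
\frac1{\zeta(\sigma+it)}\ll\frac{\log N}{(1+|t|)^{1/2}}\qquad\Big(0\leq\sigma\leq\frac{2c_0}{\log N},\ |t|\leq N\Big).
\end{equation}
Ramachandra and Sankaranarayanan \cite[Theorem 2]{RS} proved that for large $V$ there is $T\in[V,V+V^{1/3}]$ with $|\zeta(\sigma+iT)|^{-1}\leq\exp(O((\log\log V)^2))$ for all $1/2\leq\sigma\leq2$. Using the functional equation, we can therefore fix a set $\mathcal T$ meeting every $[T,2T]$, $T\geq2$, for which
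\begin{equation}\label{Heights}
\frac1{\zeta(\sigma+iT)}\ll T^\epsilon\qquad(0\leq\sigma\leq2,\ T\in\mathcal T).
\end{equation}
Finally, Littlewood's argument \cite[\S14.2]{Tit} shows that for any $\delta>0$,
\begin{equation}\label{Littlewood}
\frac1{\zeta(\sigma+it)}\ll_{\delta}(1+|t|)^\delta\qquad(\sigma\geq\Theta+\epsilon).
\end{equation}
By Perron's formula, this gives
\begin{equation}\label{MobiusTail}
\sum_{d>D,\ d\odd}\frac{\mu(d)}{d^{1+2\epsilon+it}}\ll D^{\Theta-1}N^\epsilon\qquad(1\leq D\leq N,\ |t|\leq2N).
\end{equation}

\section{Outline of the proof and the completed sum}

We have $Z(s,w)=\sum a(m,n)m^{-w}n^{-s}$, where $a(m,n)=0$ if $mn$ is even, and otherwise
\[
a(m,n)=\sum_{d^2\mid(m,n)}d\leg{m/d^2}{n/d^2}.
\]
We first study the partial sums of $a(m,n)$, whose error term $E(X,Y)$ does not see the zeros of $\zeta(s)$. We show that $E$ has size at most $N^{1/2+\epsilon}$ in mean square along each ray, and identify its Mellin transform along the ray with $F(z;X,Y)$. The transform of $R$ is then $F(z;X,Y)/\zeta_2(2z-1)$, and the theorems become problems in one complex variable.

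For characters $\psi,\psi'$ modulo $8$, let $Z(s,w;\psi,\psi')$ be the series with coefficients $a(m,n)\psi(n)\psi'(m)$. In the next theorem, (i) and (iii) are from \cite[Lemma 2 and the end of \S3]{Blo}, and (ii) is from \cite[Theorem 3.1 and Lemma 5.1]{Cech}. The numbering is that of the arXiv versions.

\begin{theorem}[Blomer, \v Cech]\label{ThmZ}\leavevmode
\begin{enumerate}
\item[(i)] The function $(s-1)(w-1)(s+w-3/2)Z(s,w)$ is entire and has polynomial growth in vertical strips.
\item[(ii)] The residues of $Z(s,w)$ at $s=1$ and $w=1$ are $\zeta_2(2w)/2$ and $\zeta_2(2s)/2$. The residue at $w=3/2-s$ is
\[
\Xi(s)=\frac{\sqrt\pi\sin(\pi s/2)\Gamma(s-1/2)\zeta(2s-1)}{2(2\pi)^s}.
\]
\item[(iii)] $Z(s,w)$ is a finite linear combination, with constant coefficients, of functions
\[
\frac{2^{j_1s+j_2w}\,G_\pm(s)G_\pm(w)G_\pm(s+w-\frac12)}{(4^s-4)(4^w-4)(4^{s+w-1/2}-4)}\,Z(1-s,1-w;\psi,\psi'),
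\]
where $j_1,j_2$ are integers and the signs are independent.
\end{enumerate}
\end{theorem}

Blomer writes (iii) with the factors $\pi^{s-1/2}\Gamma(\frac{1-s+\kappa}2)/\Gamma(\frac{s+\kappa}2)$, $\kappa=0,1$, which are linear combinations of $G_+(s)$ and $G_-(s)$.

For $\re(s),\re(w)<0$ we expand the denominators in (iii) into geometric series. The third one gives $-\frac14\sum_{r\geq0}2^r(4^r)^{s-1}(4^r)^{w-1}$. Hence there is a fixed power of two $q$ such that
\begin{equation}\label{dual}
Z(s,w)=q^{-s-w}\sum_\pm G_\pm(s+w-\tfrac12)\sum_{l,j\neq0}b_\pm(l,j)\frac{G_{\sgn\,l}(w)\,G_{\sgn\,j}(s)}{|l|^{1-w}|j|^{1-s}},
\end{equation}
where $l,j$ run over the nonzero integers and
\begin{equation}\label{bbound}
b_\pm(l,j)\ll\sum_{d^2\mid(l,j)}d.
\end{equation}
We also apply the Phragm\'en--Lindel\"of principle to $\xi\mapsto Z(\xi+it,\xi+iu)$ between $\re(\xi)=-\epsilon$ and $\re(\xi)=1+\epsilon$, after removing the poles. This shows that for $0\leq\re(s)=\re(w)=\sigma\leq3/4-\epsilon$,
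\[
Z(s,w)\ll(1+|s+w|)^2\big((1+|s|)(1+|w|)\big)^{(1-\sigma)/2+\epsilon}.
\]
So \eqref{defF} converges absolutely, $F$ is holomorphic in $z$, and
\begin{equation}\label{Fcrude}
F(z;X,Y)\ll N^{\re(z)}(1+|z|)^2
\end{equation}
for $\re(z)$ in a compact subset of $(0,3/2)$.

Let $Q(x)$ be the number of odd squares up to $x$, and let
\begin{equation}\label{defP}
\begin{aligned}
P(X,Y)&=\frac1{2\pi i}\int_{(3/4)}\Xi(s)\frac{X^{3/2-s}Y^s}{s(3/2-s)}\,ds\\
&=\frac14\Big(X^{3/2}C\Big(\frac YX\Big)-X\sqrt Y-Y\sqrt X\Big).
\end{aligned}
\end{equation}
The second equality is the identity $C(\alpha)=D(\alpha)$ of \cite[\S7]{Cech}. The completed error term is
\[
E(X,Y)=\sum_{m\leq X}\sum_{n\leq Y}a(m,n)-\frac X2Q(Y)-\frac Y2Q(X)-P(X,Y).
\]
It extends by zero to the axes, and
\begin{equation}\label{Esmall}
E(X,Y)=-P(X,Y)\ll N^{3/2}\qquad(N<1).
\end{equation}
For a sequence $\bc=(c_d)$ with $|c_d|\leq1$, we put
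\[
E_\bc(X,Y)=\sum_{d\geq1}c_d\,d\,E\Big(\frac X{d^2},\frac Y{d^2}\Big),\qquad M_\bc(z)=\sum_{d\geq1}c_d\,d^{1-2z}.
\]
The function $P$ is homogeneous of degree $3/2$, and
\[
\sum_{d\odd}\frac{\mu(d)}{d^2}=\frac8{\pi^2},\qquad \sum_{d\odd}\frac{\mu(d)}dQ\Big(\frac Y{d^2}\Big)=\sum_{\substack{k\leq\sqrt Y\\k\odd}}\frac{\varphi(k)}k.
\]
So M\"obius inversion gives
\begin{equation}\label{Mobius}
R(X,Y)=\sum_{d\odd}\mu(d)\,d\,E\Big(\frac X{d^2},\frac Y{d^2}\Big).
\end{equation}
Thus both $E$ and $R$ are of the form $E_\bc$. All bounds below are uniform in $\bc$.

\begin{lemma}\label{LemMellin}
For test functions $f,g$, for $\tau>0$ and $0<\sigma<3/4$,
\begin{multline*}
\iint E(\tau x,\tau y)f(x)g(y)\,dx\,dy\\
=\frac1{(2\pi i)^2}\int_{(\sigma)}\int_{(\sigma)}Z(s,w)\frac{\hat f(w+1)\hat g(s+1)}{sw}\tau^{s+w}\,dw\,ds.
\end{multline*}
\end{lemma}

\begin{proof}
By rescaling we may take $\tau=1$. On the lines $\re(s)=\re(w)=2$, the right-hand side is the integral of $\sum_{m\leq x,n\leq y}a(m,n)$ against $f(x)g(y)$. As in \cite{Cech}, we move $w$ to $\re(w)=4/5$, then $s$ to $\re(s)=3/4$, and then $w$ to $\re(w)=1/2$. By Theorem \ref{ThmZ}(ii), the three residues are the integrals of $xQ(y)/2$, $yQ(x)/2$ and $P(x,y)$ against $f(x)g(y)$. No other pole is met on the way to $\re(s)=\re(w)=\sigma$.
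\end{proof}

\begin{lemma}\label{LemIncrement}
Let $\omega(x)=\lfloor x\rfloor+x+\sqrt x$ and $L\geq1$. If $0\leq x\leq x'\leq L$ and $0\leq y\leq y'\leq L$, then
\[
E_\bc(x',y')-E_\bc(x,y)\ll L^{1/2+\epsilon}\big(\omega(x')-\omega(x)+\omega(y')-\omega(y)\big).
\]
Hence the total variation of $E_\bc$ on the segment joining the two points is $O(L^{1/2+\epsilon}(1+x'-x+y'-y))$.
\end{lemma}

\begin{proof}
For odd $n$, let $B_n(x)=\sum_{m\leq x}a(m,n)-\frac x2\mathbf 1_{n=\square}$. We claim that $B_n(x)\ll n^{1/2+\epsilon}$. If $n$ is not a square, apply the P\'olya--Vinogradov inequality for each $d$ with $d^2\mid n$. If $n=k^2$, then
\[
\sum_{m\leq x}a(m,n)=\sum_{d\mid k}d\Big(\frac x{2d^2}\frac{\varphi(k/d)}{k/d}+O(k^\epsilon)\Big)=\frac x2+O(k^{1+\epsilon}).
\]
The same argument applies with $m$ and $n$ exchanged. Now
\begin{multline*}
E(x,y')-E(x,y)\\
=\sum_{\substack{y<n\leq y'\\ n\odd}}B_n(x)-\frac{y'-y}2Q(x)-\big(P(x,y')-P(x,y)\big),
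\end{multline*}
and similarly in the first variable. By Stirling's formula and \eqref{Weyl}, $\Xi(s)\ll|s|^{-\delta}$ with some $\delta>0$ on each line with $1/2<\re(s)<1$. Differentiating \eqref{defP} on the lines $\re(s)=1/2+\epsilon$ and $\re(s)=1-\epsilon$, we get $\partial_xP\ll x^{-\epsilon}L^{1/2+\epsilon}$ and $\partial_yP\ll y^{-\epsilon}L^{1/2+\epsilon}$. This proves the stated bound for $P$ and for $E$.

For general $\bc$, the terms with $d>\sqrt L$ add up to a bounded multiple of $P$, by \eqref{Esmall}. To the others we apply the bound for $E$, with $L/d^2$ in place of $L$. It remains to note that $d(L/d^2)^{1/2+\epsilon}\leq L^{1/2+\epsilon}$, and that by the divisor bound,
\[
\sum_{d\leq\sqrt L}\big(\omega(x'/d^2)-\omega(x/d^2)\big)\ll L^\epsilon\big(\omega(x')-\omega(x)\big).\qedhere
\]
\end{proof}

\section{Mean square of the completed error term}

We begin with the summation formula.

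\begin{lemma}\label{LemSummation}
For test functions $u,v$ and $1\leq\tau\leq2$,
\begin{equation}\label{summation}
\iint E(\tau x,\tau y)u'(x)v'(y)\,dx\,dy=\sum_\pm\sum_{l,j\neq0}b_\pm(l,j)I_\pm(l,j),
\end{equation}
where
\[
I_\pm(l,j)=\Big(\frac\tau q\Big)^{3/2}\int_0^\infty e\Big(\pm\frac{\tau\nu}q\Big)\tilde u\Big(\frac l\nu\Big)\tilde v\Big(\frac j\nu\Big)\frac{d\nu}{\nu^{3/2}}.
\]
Moreover,
\begin{equation}\label{Itail}
I_\pm(l,j)\ll\frac1{(lj)^2}\int_{(-1)}|\hat u(w)w^5|\,|dw|\int_{(-1)}|\hat v(s)s^5|\,|ds|.
\end{equation}
\end{lemma}

\begin{proof}
Take $f=u'$ and $g=v'$ in Lemma \ref{LemMellin}. The integrand becomes $Z(s,w)\hat u(w)\hat v(s)\tau^{s+w}$, so we may move to $\re(s)=\re(w)=-1$ and insert \eqref{dual}. The coefficient of $b_\pm(l,j)$ is
\[
\frac1{(2\pi i)^2}\iint\frac{\hat u(w)G_{\sgn\,l}(w)}{|l|^{1-w}}\cdot\frac{\hat v(s)G_{\sgn\,j}(s)}{|j|^{1-s}}\,G_\pm(s+w-\tfrac12)\Big(\frac\tau q\Big)^{s+w}dw\,ds,
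\]
which satisfies the bound \eqref{Itail}. We move this integral to $\re(s)=\re(w)=1/2$, crossing no pole. There \eqref{Gint} gives
\[
G_\pm(s+w-\tfrac12)\Big(\frac\tau q\Big)^{s+w}=\Big(\frac\tau q\Big)^{3/2}\int_0^\infty e\Big(\pm\frac{\tau\nu}q\Big)\nu^{1-w}\nu^{1-s}\frac{d\nu}{\nu^{3/2}}.
\]
The bound for the partial integrals allows us to integrate over $\nu$ last, and \eqref{FourierMellin} evaluates the other two integrals.
\end{proof}

\begin{proposition}\label{PropMean}
For all $X,Y>0$,
\[
\int_1^2|E(\tau X,\tau Y)|^2d\tau\ll(1+N)^{1+\epsilon}.
\]
\end{proposition}

\begin{proof}
We may assume $N\geq2$. Fix a test function $\eta$ supported in $[1,2]$ with integral $1$, and let $u=\mathbf 1_{[0,X]}*\eta$ and $v=\mathbf 1_{[0,Y]}*\eta$. Then $u'(x)=\eta(x)-\eta(x-X)$, and similarly for $v$. Since $E$ vanishes on the axes, Lemma \ref{LemIncrement} shows that the left-hand side of \eqref{summation} is $E(\tau X,\tau Y)+O(N^{1/2+\epsilon})$.

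The integrals in \eqref{Itail} are $N^{O(1)}$. So, with an error $O(1)$, we may restrict the sum to $|l|,|j|\leq N^B$ for an absolute constant $B$. In this range \eqref{bbound} gives
\begin{equation}\label{mass}
\sum_{l,j}\frac{|b_\pm(l,j)|}{|lj|}\ll\log^2N.
\end{equation}

We insert in $I_\pm(l,j)$ a smooth partition of unity $\sum_UW(\nu/U)$, where $U$ runs over the integral powers of $2$ and $W$ is supported in $[1/2,2]$. We have $\tilde u(\xi)=\tilde\eta(\xi)(e(X\xi)-1)/(2\pi i\xi)$, and similarly for $v$. Apart from a constant times $\tau^{3/2}$, the piece belonging to $U$ is therefore a signed sum, over the corners $(X_0,Y_0)\in\{0,X\}\times\{0,Y\}$, of the terms
\begin{equation}\label{piece}
\frac1{lj}\int_0^\infty A_{l,j}(\nu)\,e\Big(\frac\lambda\nu\pm\frac{\tau\nu}q\Big)d\nu,\qquad\lambda=lX_0+jY_0.
\end{equation}
Here $A_{l,j}(\nu)=W(\nu/U)\nu^{1/2}\tilde\eta(l/\nu)\tilde\eta(j/\nu)$. As $\tilde\eta$ is a Schwartz function,
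\begin{equation}\label{amplitude}
A_{l,j}^{(k)}(\nu)\ll_{k,K}U^{1/2-k}\Big(1+\frac{|l|+|j|}U\Big)^{-K}\qquad(k,K\geq0).
\end{equation}

By \eqref{mass}, the pieces with $U\leq N^\epsilon$ contribute $O(N^{2\epsilon})$. Let $U>N^\epsilon$. Unless $|\lambda|\asymp U^2$, the derivative of the phase in \eqref{piece} has size $1+|\lambda|/U^2$, and repeated integration by parts bounds the integral by $O_K(U^{-K})$ for all $K$. Among the remaining terms, those with $|l|+|j|>UN^\epsilon$ are negligible by \eqref{amplitude}. We are left with the pairs for which
\begin{equation}\label{remaining}
|\lambda|\asymp U^2,\qquad|l|+|j|\leq UN^\epsilon.
\end{equation}
These conditions do not involve $\tau$, and they force $U\ll N^{1+\epsilon}$. So it is enough to treat one $U$, one sign and one corner.

By Plancherel's theorem in $\tau$, the mean square of this contribution is
\begin{equation}\label{pairs}
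\begin{aligned}
&\ll\int_0^\infty\Big|\sum_{l,j}\frac{b_\pm(l,j)}{lj}A_{l,j}(\nu)e\Big(\frac\lambda\nu\Big)\Big|^2d\nu\\
&\ll U^2\sum_{l,j}\sum_{l',j'}\frac{|b_\pm(l,j)b_\pm(l',j')|}{|ljl'j'|}\Big(1+\frac{|\lambda-\lambda'|}U\Big)^{-2},
\end{aligned}
\end{equation}
where all pairs satisfy \eqref{remaining}. In the second step we expanded the square and integrated by parts twice.

Let $J$ be any interval of length $U$, and consider the pairs with $\lambda\in J$ and $|lX_0|\geq|jY_0|$. For these $X_0=X$ and $|l|\gg U^2/X$, and each $j$ occurs with at most $1+U/X$ values of $l$. By \eqref{bbound}, their contribution to $\sum|b_\pm(l,j)|/|lj|$ is
\[
\ll\frac X{U^2}\Big(1+\frac UX\Big)\sum_{0<|j|\leq N^B}\frac1{|j|}\sum_{d^2\mid j}d\ll\frac{N+U}{U^2}\log^2N.
\]
The pairs with $|lX_0|<|jY_0|$ are treated symmetrically. We use this for the inner sum in \eqref{pairs} and \eqref{mass} for the outer sum, and obtain $O((N+U)\log^4N)$.
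\end{proof}

The following variant is needed only for Theorem \ref{ThmRays}.

\begin{lemma}\label{LemUnbalanced}
If $X\geq\max(1,Y^2)$, then $\int_1^2|E(\tau X,\tau Y)|^2d\tau\ll X^\epsilon Y^2$.
\end{lemma}

\begin{proof}
By \eqref{Csmall}, \eqref{defP} and $Q(x)=\sqrt x/2+O(1)$, we have
\[
E(x,y)=\sum_{n\leq y,\ n\odd}B_n(x)-\frac\pi{72}y^{3/2}+O(y)\qquad(x\gg\max(1,y^2)).
\]
This settles the case $Y\leq1$, so let $Y>1$. The function $B_n$ has period $2n$. Let $B_n^0$ be $B_n$ minus its mean value. We subtract the last formula at $(\tau Y^2,\tau Y)$ from the one at $(\tau X,\tau Y)$, and apply Proposition \ref{PropMean} to $E(\tau Y^2,\tau Y)$. It then suffices to prove that for all $X\geq Y^2$,
\begin{equation}\label{maximal}
\int_1^2\max_{y\leq2Y}\Big|\sum_{n\leq y,\ n\odd}B_n^0(\tau X)\Big|^2d\tau\ll Y^{2+\epsilon}.
\end{equation}

The frequencies of $B_n^0$ are the reduced fractions $k/r\neq0$ with $r\mid2n$. If $2n=rh$, the corresponding Fourier coefficient is
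\[
\beta_n(k/r)=\frac1{2\pi ikh}\sum_{m=1}^{2n}a(m,n)e\Big(-\frac{khm}{2n}\Big)\ll\frac{n^\epsilon\sqrt r}{|k|}.
\]
Here we used, for each $d^2\mid n$, the bound $|\sum_{m\bmod c}\chi(m)e(bm/c)|\leq\sqrt{c\,(b,c)}$ for a character $\chi$ modulo $c$. A given $r$ occurs for at most $4Y/r$ values of $n$, so
\[
\sum_{k/r}\Big(\sum_{n\leq2Y}|\beta_n(k/r)|\Big)^2\ll Y^{2+\epsilon}.
\]
The frequencies are $(4Y)^{-2}$-separated. Hence, by \eqref{MVT}, any family of disjoint intervals $J\subset(0,2Y]$ satisfies $\sum_J\int_1^2|\sum_{n\in J}B_n^0(\tau X)|^2d\tau\ll Y^{2+\epsilon}$. Each range $n\leq y$ splits into intervals $(a2^i,(a+1)2^i]$, at most one for each $i\ll\log2Y$. So \eqref{maximal} follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{The Mellin transform along a ray}

From now on we abbreviate $F(z)=F(z;X,Y)$.

\begin{lemma}\label{LemRay}
For $1/2<\re(z)<3/2$,
\begin{equation}\label{Fray}
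F(z)=\int_0^\infty E(\tau X,\tau Y)\tau^{-z-1}d\tau.
\end{equation}
For $1<\re(z)<3/2$, the same integral with $E_\bc$ in place of $E$ is $F(z)M_\bc(z)$. In particular, with $R$ it is $F(z)/\zeta_2(2z-1)$.
\end{lemma}

\begin{proof}
By \eqref{Esmall} and Proposition \ref{PropMean}, the integral converges absolutely, locally uniformly in $(X,Y)$. The function $E$ is locally bounded, and continuous at almost every point of each ray, so the integral is continuous in $(X,Y)$. Putting $s=z/2+it$ and $w=z/2-it$ in Lemma \ref{LemMellin}, we get
\[
\iint E(\tau x,\tau y)f(x)g(y)\,dx\,dy=\frac1{2\pi i}\int_{(2\sigma)}\tau^z\iint F(z;x,y)f(x)g(y)\,dx\,dy\,dz.
\]
By Mellin inversion, the two sides of \eqref{Fray} have the same integral against every $f(X)g(Y)$. As they are continuous, they are equal. The second assertion follows from Fubini's theorem.
\end{proof}

\begin{lemma}\label{LemF}
Uniformly for $1/2\leq\sigma\leq3/2-\epsilon$, real $t$ and $U\geq1$,
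\begin{align}
F(\sigma+it)&\ll N^\sigma(1+|t|)^{1/2-\sigma+\epsilon},\label{Fpoint}\\
\int_{U\leq1+|t|\leq2U}|F(\sigma+it)|^2dt&\ll N^{2\sigma}U^\epsilon\big(U^{1-2\sigma}+U^{-1}\big).\label{Fmean}
\end{align}
\end{lemma}

\begin{proof}
Bounded $t$ are covered by \eqref{Fcrude}, so consider $z=\sigma+it$ with $U\leq|t|\leq2U$. First let $\sigma\geq1/2+\epsilon$, and put
\[
\delta(\tau)=E(e^{1/U}\tau X,e^{1/U}\tau Y)-E(\tau X,\tau Y).
\]
Then $\int_0^\infty\delta(\tau)\tau^{-z-1}d\tau=(e^{z/U}-1)F(z)$, and $|e^{z/U}-1|\gg1$ in our range. We claim that for $p=1,2$,
\[
\int_{L/N}^{2L/N}|\delta(\tau)|^p\frac{d\tau}\tau\ll
\begin{cases}
L^{3p/2}/U,&L\leq1/8,\\
L^{p/2+\epsilon/2}\min(1,L/U),&L>1/8.
\end{cases}
\]
For $L\leq1/8$ this follows from \eqref{Esmall} and the homogeneity of $P$, and for $L\geq U$ from Proposition \ref{PropMean}. In between, we use Lemma \ref{LemIncrement}. It gives $\delta(\tau)\ll L^{1/2+\epsilon/4}$. It also gives $\int|\delta(\tau)|d\tau/\tau\ll L^{3/2+\epsilon/4}/U$, because this integral is at most $1/U$ times the variation of $E(\tau X,\tau Y)$ on $L\leq\tau N\leq6L$. This proves the claim.

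Multiply by $(N/L)^{p\sigma}$ and sum over the integral powers $L$ of $2$. For $p=1$ we obtain \eqref{Fpoint}, and for $p=2$ Plancherel's theorem gives \eqref{Fmean}.

For $1/2\leq\sigma\leq1/2+\epsilon$, consider $N^{-z}F(z)e^{(z/U)^2}$. Its $L^\infty$ and $L^2$ norms are $O(1)$ on $\re(z)=1/2+\epsilon$ by \eqref{Fray} and Proposition \ref{PropMean}, and $O(U^3)$ on $\re(z)=1/4$ by \eqref{Fcrude}. By the three lines theorem for these norms, both are $O(U^{12\epsilon})$ on $\re(z)=\sigma$.
\end{proof}

We can now prove a truncated Perron formula.

\begin{lemma}\label{LemPerron}
Let $\sigma_1=1+\epsilon$. For $N\geq2$ and $1\leq T\leq N$,
\[
E_\bc(X,Y)=\frac1{2\pi i}\int_{\sigma_1-iT}^{\sigma_1+iT}F(z)M_\bc(z)\,dz+O\Big(\frac{N^{3/2+\epsilon}}T\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{Fpoint}, we may move the segment to $\re(z)=\sigma_2=3/2-\epsilon$ with an acceptable error. Let $k(v)=e^{-\sigma_2v}E_\bc(e^vX,e^vY)$. By Lemma \ref{LemRay}, the new integral, including the factor $1/(2\pi i)$, equals
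\[
\int_{-\infty}^\infty k(v)\frac{\sin Tv}{\pi v}\,dv.
\]
For $L\geq1$, the mean of $|E_\bc(\tau X,\tau Y)|$ over $L\leq\tau N\leq2L$ is
\[
\ll\sum_{d\leq\sqrt L}d\,(L/d^2)^{1/2+\epsilon}+\sum_{d>\sqrt L}d\,(L/d^2)^{3/2}\ll L.
\]
So the range $v>3\log N$ contributes $O(1)$. Let $k_0$ be $k$ restricted to $v\leq3\log N$. Integration by parts gives
\[
\int_{-\infty}^\infty k_0(v)\frac{\sin Tv}{\pi v}\,dv=k(0)+O\Big(\int\min\Big(1,\frac1{T|v|}\Big)|dk_0(v)|\Big).
\]
By Lemma \ref{LemIncrement}, and by \eqref{Esmall} when $e^vN<1$, the total variation of $k_0$ is $O(N^{3/2+O(\epsilon)})$. Its variation on a subinterval of $[-1,1]$ of length $1/T$ is $O(N^{3/2+\epsilon}/T)$. The lemma follows.
\end{proof}

\section{Contribution of the zeros of \texorpdfstring{$\zeta(s)$}{zeta(s)}}\label{SecZeros}

The small $d$ in \eqref{Mobius} are handled by the following lemma.

\begin{lemma}\label{LemSmalld}
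For $1\leq D\leq\sqrt N$,
\[
\sum_{d\leq D}d\,\Big|E\Big(\frac X{d^2},\frac Y{d^2}\Big)\Big|\ll N^\epsilon\big(DN^{1/2}+N^{5/6}\big).
\]
\end{lemma}

\begin{proof}
Consider a block $V\leq d<2V$ with $1\leq V\leq D$. Put $L=N/V^2$, $r(\tau)=E(\tau X/V^2,\tau Y/V^2)$ and $\tau_d=V^2/d^2$. For $0<h\leq1/V$, the intervals $[\tau_d,\tau_d+h]$ lie in $[1/4,2]$ and have bounded overlap. By Lemma \ref{LemIncrement},
\[
|r(\tau_d)|\leq\frac1h\int_{\tau_d}^{\tau_d+h}|r(\tau)|\,d\tau+O\big(L^{1/2+\epsilon}(1+hL)\big).
\]
The Cauchy--Schwarz inequality and Proposition \ref{PropMean} now give
\[
\sum_{V\leq d<2V}d\,|r(\tau_d)|\ll VL^{1/2+\epsilon}\Big(\sqrt{V/h}+V+VhL\Big).
\]
With $h=\min(V^{-1},(VL^2)^{-1/3})$, this is $\ll L^\epsilon(V^2L^{1/2}+V^{5/3}L^{5/6})$, which equals $L^\epsilon(VN^{1/2}+N^{5/6})$.
\end{proof}

Given $D$, we write $R=R_1+R_2$ and $1/\zeta_2(2z-1)=M_1(z)+M_2(z)$, where the index $1$ refers to the terms with $d\leq D$ and the index $2$ to those with $d>D$. By Lemma \ref{LemPerron},
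\begin{equation}\label{R2}
R_2(X,Y)=\frac1{2\pi i}\int_{\sigma_1-iN}^{\sigma_1+iN}F(z)M_2(z)\,dz+O(N^{1/2+\epsilon}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmExplicit}]
Let $T\in\mathcal T$, $T\leq N$, and
\[
\mathcal I=\frac1{2\pi i}\int_{\sigma_1-iT/2}^{\sigma_1+iT/2}\frac{F(z)}{\zeta_2(2z-1)}\,dz.
\]
We move the segment to $\re(z)=1/2+c_0/\log N$. In the rectangle we have $|1-2^{1-2z}|\gg1/\log N$, and by \eqref{ZeroFree} the residues we collect are exactly those in \eqref{explicit}. By \eqref{ZeroFree}, \eqref{Fmean} and the Cauchy--Schwarz inequality, the left side of the rectangle contributes $O(N^{1/2+\epsilon})$. By \eqref{Heights} and \eqref{Fpoint}, the horizontal sides contribute $O(N^{1+\epsilon}T^{-1/2})$. Hence
\[
\mathcal I=\sum_{|\gamma|<T}\ \res_{z=\frac{1+\rho}2}\frac{F(z)}{\zeta_2(2z-1)}+O(N^{1+\epsilon}T^{-1/2}).
\]
Lemma \ref{LemPerron} gives $R(X,Y)=\mathcal I+O(N^{3/2+\epsilon}/T)$, and $NT^{-1/2}\leq N^{3/2}/T$. This proves \eqref{explicit}.

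Now suppose $T\leq N^{1/3}$, and take $D=N^{1/3}$. Note that $N^{5/6}\leq NT^{-1/2}$. By Lemma \ref{LemSmalld}, $R_1\ll N^{5/6+\epsilon}$. By \eqref{MVT},
\[
\int_{-U}^U|M_2(\sigma_1+it)|^2dt\ll1+\frac UD,\qquad\int_{-T}^T|M_1(\tfrac12+it)|^2dt\ll D^2.
\]
The first bound and \eqref{Fmean} show that the range $T/2<|t|\leq N$ contributes $O(N^{1+\epsilon}(T^{-1/2}+D^{-1/2}))$ to \eqref{R2}. Therefore
\[
R(X,Y)=\mathcal I-\frac1{2\pi i}\int_{\sigma_1-iT/2}^{\sigma_1+iT/2}F(z)M_1(z)\,dz+O(N^{1+\epsilon}T^{-1/2}).
\]
We move the last integral to $\re(z)=1/2$, where the second bound shows that it is $O(N^{1/2+\epsilon}D)$. The horizontal sides contribute
\[
\ll N^\epsilon\max_{1/2\leq\sigma\leq1}N^\sigma T^{1/2-\sigma}D^{2-2\sigma}\ll N^\epsilon\big(N^{5/6}+NT^{-1/2}\big).
\]
This proves the second error term.

For the optimality, take a prime $p\equiv3\pmod4$ in $[N/8,N/4]$. The function $n\mapsto\leg pn$ on odd $n$ is a primitive character modulo $4p$. Its Gauss sum has modulus $2\sqrt p$, so by partial summation there is $y\leq4p$ with $|\sum_{n\leq y,\,n\odd}\leg pn|\gg\sqrt p$. By \eqref{defR}, this sum is the jump of $R(x,y)$ at $x=p$.
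\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPointwise}]
By \eqref{Fmean}, $\int_{-N}^N|F(\sigma_1+it)|\,dt\ll N^{1+\epsilon}$. So \eqref{MobiusTail}, \eqref{R2} and Lemma \ref{LemSmalld} give
\[
R(X,Y)\ll N^\epsilon\big(DN^{1/2}+N^{5/6}+ND^{\Theta-1}\big).
\]
The first bound follows on taking $D=N^{1/(4-2\Theta)}\in[N^{1/3},N^{1/2}]$. For the second, Lemma \ref{LemSmalld} with $D=1$ gives $E(X,Y)\ll N^{6/7}$ for $N\geq1$. Hence
\[
R(X,Y)\ll\sum_{d\leq\sqrt N}d\,(N/d^2)^{6/7}+\sum_{d>\sqrt N}d\,(N/d^2)^{3/2}\ll N.\qedhere
\]
\end{proof}

\section{Determining the size of \texorpdfstring{$R(X,Y)$}{R(X,Y)}}\label{SecSize}

Let $H(z)=F(z)/\zeta_2(2z-1)$. This function is holomorphic in the strip $(1+\Theta)/2+\epsilon\leq\sigma\leq5/4$, where $\sigma=\re(z)$. Since $\sigma\geq3/4+\epsilon$ there, \eqref{Littlewood} and \eqref{Fmean}, used with a smaller $\epsilon$, give
\begin{equation}\label{Hmean}
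\int_{U\leq1+|t|\leq2U}|H(\sigma+it)|^2dt\ll N^{2\sigma}U^{-1/2-\epsilon}.
\end{equation}
In particular, $H$ is bounded in $L^2$ on the vertical lines of the strip. By Lemma \ref{LemRay} and the Paley--Wiener theorem for a strip, $H(\sigma+it)$ is the Fourier transform in $L^2$ of $v\mapsto e^{-\sigma v}R(e^vX,e^vY)$ for each such $\sigma$.

\begin{proof}[Proof of Theorem \ref{ThmSize}]
It suffices to prove the upper bound for $p=4$ and the lower bounds for $p=1$.

Take $\sigma=(1+\Theta)/2+\epsilon$. By \eqref{Hmean} and H\"older's inequality, the $L^{4/3}$ norm of $H(\sigma+it)$ is $O(N^\sigma)$. The Hausdorff--Young inequality gives
\[
\int_0^\infty|R(\tau X,\tau Y)|^4\tau^{-4\sigma-1}d\tau\ll N^{4\sigma}.
\]
We keep only $\tau\leq1$ and integrate over the points $(X,Y)$ with $\max(X,Y)=N$. This gives the upper bound.

For the lower bound, fix a zero $\rho$ with $\beta\geq1/2$ and let $z_0=(1+\rho)/2$. Implied constants may now depend on $\rho$. The function $s\mapsto Z(s,z_0-s)$ is not identically zero, since its residue at $s=1$ is $\zeta_2(\rho-1)/2\neq0$. By \eqref{defF} and the uniqueness theorem for Fourier transforms, the continuous function $\alpha\mapsto F(z_0;1,\alpha)$ is not identically zero either. So $|F(z_0;1,\alpha)|\gg1$ on some compact interval $J\subset(0,\infty)$ of positive length. Put
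\[
k(y)=\frac1{2\pi i}\int_{(5/4)}\frac{(z-1)\zeta_2(2z-1)}{(z-z_0)(z+3)^{10}}\,y^z\,dz.
\]
The integrand is holomorphic for $\re(z)>-3$. Moving the line to the right, we see that $k(y)=0$ for $y<1$. Moving it to $\re(z)=-2$, we get $k(y)\ll y^{-2}$. For $\alpha\in J$, Lemma \ref{LemRay} gives
\begin{align*}
\int_0^NR(x,\alpha x)\,k\Big(\frac Nx\Big)\frac{dx}x
&=\frac1{2\pi i}\int_{(5/4)}\frac{(z-1)F(z;1,\alpha)}{(z-z_0)(z+3)^{10}}N^z\,dz\\
&=\frac{(z_0-1)F(z_0;1,\alpha)}{(z_0+3)^{10}}N^{z_0}+O(N^{1/2}),
\end{align*}
where we moved to $\re(z)=1/2$ using \eqref{Fcrude}. Hence, for all large $N$,
\[
\frac1{N^2}\int_0^N|R(x,\alpha x)|\,x\,dx\gg N^{(1+\beta)/2}.
\]
We integrate over $\alpha\in J$, substitute $y=\alpha x$, and replace $N$ by a constant multiple. This gives
\[
\frac1{N^2}\int_0^N\!\!\int_0^N|R(x,y)|\,dx\,dy\gg N^{(1+\beta)/2}\geq N^{3/4}.
\]
Since $\beta$ can be taken arbitrarily close to $\Theta$, the theorem follows.
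\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRays}]
Let $\alpha=Y/X\in[1/X,1]$. By Proposition \ref{PropMean} and Lemma \ref{LemUnbalanced}, the mean of $|E(\tau X,\tau Y)|^2$ over $L\leq\tau X\leq2L$ is $\ll L^\epsilon\min(L,\alpha^2L^2)$ for $L\geq1$. For $L\leq1/2$ it is $\ll\alpha^2L^3$, because \eqref{Csmall} gives $P(x,y)\ll y\sqrt x$ for $y\leq x$.

Let $\theta\in\{\Theta,1\}$ and $\sigma=(1+\theta)/2+\epsilon$. Summing over the powers $L$ of $2$, we get from \eqref{Fray} and Plancherel's theorem that
\[
\int_{-\infty}^\infty|F(\sigma+it)|^2dt\ll X^{1+\theta+O(\epsilon)}\alpha^{2\theta}=X^{1-\theta+O(\epsilon)}Y^{2\theta}.
\]
The same bound holds for $H$, by \eqref{Littlewood} when $|t|\leq X^{10}$ and by \eqref{Hmean} otherwise. Another application of Plancherel's theorem proves the upper bound.

For the lower bound, let $x\in[X,3X]$. By \eqref{Csmall} and \eqref{defR},
\[
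R(x,Y)=B(x)-\frac Y2\Delta(\sqrt x)-\frac{Y^{3/2}}{9\pi}+O(Y^{1/2}),
\]
where $B(x)=S(x,Y)-\frac x2\sum_{k\leq\sqrt Y,\,k\odd}\varphi(k)/k$. The function $B$ is a sum, over odd $n\leq Y$, of functions of period $2n$. If $n\in(Y/2,Y]$ is odd and squarefree, only the $n$-th of these contains the frequency $1/n$. Its coefficient is a Gauss sum divided by $4\pi i$, so it has modulus $\sqrt n/(4\pi)$. Moreover $|e(Y/(4n))-1|\geq1$.

As $X/Y^2$ is large, \eqref{MVT} shows that $B(x+Y/4)-B(x)$ has mean square $\gg Y^2$ on $[X,2X]$. The same difference of $Y\Delta(\sqrt x)$ has mean square $O(Y^3/\sqrt X)$, which is small compared with $Y^2$. So $R(x+Y/4,Y)-R(x,Y)$ has mean square $\gg Y^2$ on $[X,2X]$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blo} V. Blomer, \emph{Subconvexity for a double Dirichlet series}, Compos. Math. \textbf{147} (2011), 355--374; arXiv:0907.4867.

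\bibitem{Cech} M. \v Cech, \emph{Mean value of real Dirichlet characters using a double Dirichlet series}, Canad. Math. Bull. \textbf{66} (2023); arXiv:2007.07800.

\bibitem{CI} F. Chamizo and H. Iwaniec, \emph{On the Gauss mean-value formula for class number}, Nagoya Math. J. \textbf{151} (1998), 199--208.

\bibitem{CFS} J. B. Conrey, D. W. Farmer and K. Soundararajan, \emph{Transition mean values of real characters}, J. Number Theory \textbf{82} (2000), 109--120.

\bibitem{Gao} P. Gao, \emph{Mean values of divisors twisted by quadratic characters}, arXiv:1904.06988.

\bibitem{GZ} P. Gao and L. Zhao, \emph{Average values of quadratic Hecke character sums}, arXiv:1910.09691.

\bibitem{MV1} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{MV2} H. L. Montgomery and R. C. Vaughan, \emph{The distribution of squarefree numbers}, in: Recent Progress in Analytic Number Theory, Vol. 1, Academic Press, 1981, 247--256.

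\bibitem{Pin} J. Pintz, \emph{Oscillatory properties of $M(x)=\sum_{n\leq x}\mu(n)$, I}, Acta Arith. \textbf{42} (1982), 49--55.

\bibitem{RS} K. Ramachandra and A. Sankaranarayanan, \emph{Notes on the Riemann zeta-function}, J. Indian Math. Soc. \textbf{57} (1991), 67--77.

\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Wil} C. Wilson, \emph{General bilinear forms in the Jacobi symbol over hyperbolic regions}, arXiv:2208.14909.

\end{thebibliography}

\end{document}
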